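\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}
\allowdisplaybreaks

\begin{document}

\title[Highest waves and self-similar blow up]{On highest waves, stability and self-similar blow up for the filamentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic equation governing the onset of filamentation on planar and spherical vorticity interfaces. Every non-stationary plane wave is connected, through a continuum of traveling waves, to a highest wave of infinite slope, whose singularity we compute. Traveling waves of finite energy therefore need not be smooth, which answers a question of Constantin, Dritschel and Germain; they are always H\"older continuous. We also prove that all plane waves are orbitally stable, and that the self-similar blow up conjectured by Dritschel, Constantin and Germain cannot occur.
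\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
The filamentation equation for a function $u(t,x)=\sum_{n\ge1}a_n(t)e^{inx}$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ is
\begin{equation}\label{eq}\tag{$\star$}
\partial_tu=\partial_x\mathcal C_\sigma[u],\qquad
\mathcal C_\sigma[u]=\sum_{\substack{k+\ell=m+p\\ k,\ell,m,p\ge1}}\big(\min(k,\ell,m,p)-\sigma\big)a_ka_\ell\overline{a_m}\,e^{ipx}.
\end{equation}
Here $\sigma=0$ for a straight vorticity interface in the plane, and $\sigma=1$ for a circular one, in the plane or on the sphere. The displacement of the interface is proportional to $\re(e^{i\theta}u)$, where $\theta$ is a fast time. The energy, momentum and mass
$$
\mathcal E_\sigma=\frac2\pi\int_{\mathbb T}\mathcal C_\sigma[u]\,\overline u\dd x,\qquad
\mathcal P=\sum_{n\ge1}|a_n|^2,\qquad \mathcal M=\sum_{n\ge1}\frac{|a_n|^2}{n}
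$$
are conserved, and so is $a_1$ if $\sigma=1$. The simplest solutions are the plane waves $\Psi_k=e^{i[kx+k(k-\sigma)t]}$. More generally, $\Phi(x+ct)e^{-i\Omega t}$ is a traveling wave solution if
\begin{equation}\label{profile}
\mathcal C_\sigma[\Phi]=c\,\Phi-\Omega D^{-1}\Phi,\qquad D=-i\partial_x,\quad c,\Omega\in\mathbb R .
\end{equation}

\subsection{Known results}
The equation goes back to Dritschel \cite{Dr}. Biello and Hunter \cite{BH} obtained it from the Burgers--Hilbert equation, and it was justified for vorticity fronts in \cite{HMSZ}.

Constantin, Dritschel and Germain \cite{CDG} considered strong solutions in $H^s$, $s>\frac32$, and constructed global weak solutions in the energy space $W^{\frac14,4}$. They found weak solutions of \eqref{profile} by minimizing $\mathcal E_\sigma$ at fixed $\mathcal M$ and $\mathcal P$, and asked whether solutions of \eqref{profile}, or minimizers, must be smooth. They also proved orbital stability of $\Psi_1$, and of $\Psi_2$ if $\sigma=1$. For higher modes, only linear and modulational stability results \cite{BH} seem to be available. Cacchi\`o \cite{Ca} recently constructed local branches of traveling waves near the $\Psi_k$.

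On the basis of simulations, it was conjectured in \cite{DCG} that almost all solutions blow up at a finite time $t_*$ in the self-similar form
\begin{equation}\label{ansatz}
u(t,x)\approx(t_*-t)^{i\mu}\,\psi\Big(\frac{x-x(t)}{\sqrt{t_*-t}}\Big),\qquad\mu\in\mathbb R .
\end{equation}

Highest waves are known for several other models: water waves \cite{AFT}, the Whitham equation \cite{EW,EMV} and, by a computer-assisted proof, the Burgers--Hilbert equation \cite{DGS}, where the crest behaves like $|x|\log|x|$. See \cite{HTZ} for rotating vortex patches with corners. Our construction shares with \cite{EW} the scheme of global bifurcation followed by an analysis of the crest. Since the nonlinearity of \eqref{eq} is nonlocal and the unknown is complex, we work with the signs of the Fourier coefficients instead of the monotonicity of the profile.

\subsection{Plan of the article and results obtained}
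In Section \ref{secstructure}, we introduce the speed $b$ at which the equation transports high frequencies, and prove an identity linking $b^2$ to the nonlinearity. It underlies Sections \ref{secvar} to \ref{sechighest}.

In Section \ref{secself}, we show that no strong solution blows up in the form \eqref{ansatz} with a non-constant profile (Theorem \ref{thmself}).

In Section \ref{secvar}, we prove a sharp inequality between $\mathcal E_\sigma$, $\mathcal P$ and $\mathcal M$. It identifies the minimizers when $\mathcal P/\mathcal M$ is an integer, and implies that every plane wave is orbitally stable in the energy space (Theorem \ref{thmstab}).

In Section \ref{sectravel}, we prove that all traveling waves of finite energy are in $C^{\frac12}$ and obey a Bernoulli law (Theorem \ref{thmbern}).

Section \ref{sechighest} contains the main result, Theorem \ref{thmmain}: a global branch joins each $\Psi_k$, $k>\sigma$, to a traveling wave which is not Lipschitz.

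Two questions are not settled here: whether smooth periodic solutions blow up in some other form, and whether the minimizers are smooth for every value of $\mathcal P/\mathcal M$.

\subsection{Notations}
We write $\langle f\rangle=\fint f$ for the mean over $\mathbb T$, $\langle f,g\rangle=\langle f\overline g\rangle$ and $\widehat f(n)=\langle f,e^{inx}\rangle$. Frequency indices are positive unless stated otherwise. The energy space $X$ consists of the functions in $W^{\frac14,4}(\mathbb T)$ with positive spectrum. Recall that $H^{\frac12}\subset W^{\frac14,4}\subset L^2$, the second embedding being compact. Finally,
$$
\delta v=v(x)-v(y),\qquad \cK=\frac1{1-\cos(x-y)},\qquad v^\eta=e^{-\eta D}v\quad(\eta>0).
$$

\section{Structure of the equation}\label{secstructure}

\subsection{Reduction to one nonlinearity}
Let $T=\mathcal C_0$ and $Q=\frac14\mathcal E_0$, and denote the Fourier coefficients of $T(v)$ by $T_p(v)$. To $u$ we associate
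$$
v=\sum_{p\ge1}v_pe^{ipx},\qquad v_p=a_{p+\sigma}.
$$
Thus $u=v$ if $\sigma=0$, and $u=e^{ix}(a_1+v)$ if $\sigma=1$. Shifting indices in \eqref{eq} gives
\begin{equation}\label{reduction}
\mathcal C_\sigma[u]=e^{i\sigma x}T(v),\qquad\mathcal E_\sigma(u)=4Q(v),\qquad\partial_tv=(\partial_x+i\sigma)T(v).
\end{equation}
In physical space (see \cite{CDG} and Lemma \ref{lemkernel}),
\begin{equation}\label{weak}
Q(v)=\frac14\fint\!\!\fint|\delta v|^4\cK\dd x\dd y,\qquad
\langle T(v),\phi\rangle=\frac14\fint\!\!\fint|\delta v|^2\,\delta v\,\overline{\delta\phi}\;\cK\dd x\dd y .
\end{equation}
Hence $Q^{1/4}$ is a uniformly convex norm on $X$, the map $T$ is continuous from $X$ to its dual, and $dQ(v)\phi=4\re\langle T(v),\phi\rangle$.

\subsection{The transport speed}
With $V_j=\sum_{p\ge j}v_pe^{ipx}$, define
\begin{equation}\label{defb}
b[v](x)=\fint|\delta v|^2\cK\dd y=2\sum_{k,m}\min(k,m)\,v_k\overline{v_m}\,e^{i(k-m)x}=2\sum_{j\ge1}|V_j(x)|^2 .
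\end{equation}
The three expressions agree for smooth $v$ by Lemma \ref{lemkernel}, and therefore in $L^1$ for $v\in H^{\frac12}$. Up to a factor, $b$ is the local Dirichlet integral of Richter and Sundberg \cite{RS}. We call it the transport speed because, again by Lemma \ref{lemkernel},
\begin{equation}\label{transport}
\partial_xT(v)=b\,\partial_xv-F,\qquad F=\frac12\fint|\delta v|^2\,\delta v\,\sin(x-y)\,\cK^2\dd y .
\end{equation}

\begin{lemma}\label{lemsquare}
If $v$ is smooth with positive spectrum and $b=b[v]$, then for all $n\ge0$
$$
\widehat b(n)=2\langle v,e^{inx}Dv\rangle,\qquad\widehat{b^2}(n)=4\langle T(v),e^{inx}Dv\rangle .
$$
\end{lemma}

\begin{proof}
Let $\alpha=\overline{Dv}$. By \eqref{defb}, the function $b-2\alpha v$ has strictly negative spectrum, which is the first identity. Since
$$
\min(k,m)+\min(\ell,m)-m=\min(k,\ell,m,k+\ell-m),
$$
the function $bv-\alpha v^2-T(v)$ has non-positive spectrum. Therefore
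$$
b^2-4\alpha T(v)=(b-2\alpha v)^2+4\alpha\big(bv-\alpha v^2-T(v)\big)
$$
has strictly negative spectrum, which is the second identity.
\end{proof}

\subsection{The energy}
For $v\in X$, the lemma with $n=0$ gives $\frac{d}{d\eta}Q(v^\eta)=-\langle b[v^\eta]^2\rangle$. Since $v^\eta\to v$ in $X$ as $\eta\to0$,
\begin{equation}\label{energy}
Q(v)=\int_0^\infty\langle b[v^\eta]^2\rangle\dd\eta .
\end{equation}
These identities have a classical interpretation, which will not be needed. If $v$ is a conformal map of the disc, then $\frac\pi2Q(v)$ is the series for the torsional rigidity of its image found in \cite{PS}, and Lemma \ref{lemsquare} is a form of Hadamard's variational formula.

\section{Self-similar blow up}\label{secself}

A strong solution is a solution $u\in C([0,t_*),H^s)$ with $s>\frac32$.

\begin{theorem}\label{thmself}
Let $u$ be a strong solution of \eqref{eq} with $t_*<\infty$, and let $\ell=\sqrt{t_*-t}$. Then, for every $R>0$,
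$$
\lim_{t\to t_*}\ \sup_{x_0\in\mathbb T}\ \inf_{A\in\mathbb C}\int_{-R}^R|u(t,x_0+\ell\xi)-A|^2\dd\xi=0 .
$$
In particular, if $(t_*-t)^{-i\mu}u(t,x(t)+\ell\xi)\to\psi(\xi)$ in $L^2_{\rm loc}$ along a sequence $t\to t_*$, then $\psi$ is constant.
\end{theorem}

The proof plays local conservation of momentum against the scale invariance of the energy. Local conservation laws are used in a related way for the Euler equations in \cite{CS}.

\begin{proof}
It suffices to prove the statement for $v$. Indeed, if $\sigma=1$, replacing $e^{ix}$ by $e^{ix_0}$ in $u=e^{ix}(a_1+v)$ costs $O(R\sqrt{\ell\mathcal P})$ in $L^2(\dd\xi)$.

\step{Step 1: local conservation of momentum.} Let $h\le1$ and $I=[x_0-2h,x_0+2h]$. Let $0\le\chi\le1$ be supported in $I$, equal to $1$ on the middle half of $I$, with $|\chi'|\lesssim h^{-1}$ and $|\chi''|\lesssim h^{-2}$. Set
$$
f=v-\frac{\langle\chi v\rangle}{\langle\chi\rangle},\qquad W(t)=\langle\chi|f|^2\rangle .
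$$
By Jensen's inequality, and with $Q=Q(v)$ the conserved energy,
\begin{equation}\label{poincare}
\frac1h\int_I|f|^4\dd x\lesssim\iint_{I\times I}|\delta v|^4\cK\dd x\dd y\lesssim Q .
\end{equation}
We claim that $|W'|\lesssim Q/h$. Since $\langle\chi f\rangle=0$, equation \eqref{reduction} gives
$$
W'=-2\re\langle T(v),\chi\partial_xv\rangle-2\re\langle T(v),\zeta f\rangle,\qquad\zeta=\chi'+i\sigma\chi .
$$
By \eqref{weak} and an integration by parts,
$$
\re\langle T(v),\chi\partial_xv\rangle=-\frac1{16}\fint\!\!\fint|\delta v|^4\Big[\big(\chi'(x)+\chi'(y)\big)\cK+\delta\chi\;\partial_x\cK\Big]\dd x\dd y,
$$
and the bracket is $O(\cK/h)$. Next, $|\langle T(v),\zeta f\rangle|\le Q^{3/4}Q(\zeta f)^{1/4}$, where $Q(\zeta f)$ is defined by \eqref{weak}. To bound it, we may assume by symmetry that $x\in I$. Writing $\delta(\zeta f)=\zeta(y)\delta v+f(x)\delta\zeta$ and using $|\delta\zeta|\lesssim h^{-1}\min(1,|x-y|/h)$, we get
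$$
Q(\zeta f)\lesssim h^{-4}Q+h^{-5}\int_I|f|^4\dd x\lesssim h^{-4}Q .
$$
This proves the claim.

\step{Step 2: the final time.} The Fourier coefficients of $v$ are Lipschitz in time, and $v$ is bounded in $X$. Thus $v(t)$ converges in $L^2$ to some $v_*\in X$ as $t\to t_*$. By the Cauchy--Schwarz inequality, \eqref{poincare} and the integrability of $|\delta v_*|^4\cK$, we have $W(t_*)\le h\,\epsilon(h)$, where $\epsilon(h)\to0$ as $h\to0$, uniformly in $x_0$. Choosing $h=R'\ell$ with $R'\ge R$ and using Step 1,
$$
\int_{-R}^R|f(t,x_0+\ell\xi)|^2\dd\xi\lesssim\frac{W(t)}\ell\lesssim R'\epsilon(R'\ell)+\frac Q{R'} .
$$
Let $t\to t_*$ and then $R'\to\infty$.
\end{proof}

The theorem does not exclude the rate $\|\partial_xu\|_{L^\infty}\lesssim(t_*-t)^{-1/2}$ observed in \cite{DCG}. Under this bound the rescaled functions are uniformly Lipschitz, so the oscillation of $u$ on intervals of length $R\sqrt{t_*-t}$ tends to zero uniformly.

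\section{Variational aspects}\label{secvar}

\subsection{A sharp inequality}

\begin{proposition}\label{propsharp}
Let $k>\sigma$ be a real number with $k\ge2\sigma$, and let $\kappa=k-\sigma$. For all $u\in X$,
$$
\mathcal L_k(u):=\sqrt{\kappa\,\mathcal E_\sigma}-(2\kappa+k)\mathcal P+k^2\mathcal M\ \ge\ (k-2\sigma)\sum_{n\ge1}\frac{(n-k)^2}{n(n+k-2\sigma)}|a_n|^2 .
$$
If $k$ is an integer, $\mathcal L_k$ vanishes exactly on the functions $Be^{ikx}$, except when $(k,\sigma)=(2,1)$, where it vanishes exactly on the functions $Ae^{ix}+Be^{2ix}$.
\end{proposition}

\begin{proof}
Let $g(\eta)=\langle b[v^\eta]\rangle=\sum2pe^{-2p\eta}|v_p|^2$. By \eqref{energy}, $Q\ge\int_0^\infty g^2$. Since $\int_0^\infty(2\kappa e^{-2\kappa\eta})^2\dd\eta=\kappa$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sqrt{\kappa\,\mathcal E_\sigma}=2\sqrt{\kappa Q}\ge4\kappa\int_0^\infty g(\eta)e^{-2\kappa\eta}\dd\eta=\sum_{p}\frac{4\kappa p}{\kappa+p}|v_p|^2 .
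\end{equation}
The inequality now follows from the identity, valid for $n\ge1$ and $p=n-\sigma$,
$$
\frac{4\kappa p}{\kappa+p}=2\kappa+k-\frac{k^2}n+\frac{(k-2\sigma)(n-k)^2}{n(n+k-2\sigma)} .
$$
If $\mathcal L_k(u)=0$, equality holds in \eqref{CS}. Then $g$ is a multiple of $e^{-2\kappa\eta}$, that is $v=Be^{i\kappa x}$. If $\sigma=1$ and $k>2$, the inequality also forces $a_1=0$. The converse is a direct computation.
\end{proof}

Choosing $k=\mathcal P/\mathcal M$ gives
$$
\mathcal E_\sigma\ge4\mathcal P^2\Big(\frac{\mathcal P}{\mathcal M}-\sigma\Big)\qquad\text{if }\ \frac{\mathcal P}{\mathcal M}\ge2\sigma .
$$
When $\mathcal P/\mathcal M=k$ is an integer, the minimizers of $\mathcal E_\sigma$ at fixed mass and momentum are therefore the plane waves $Be^{ikx}$. When $\sigma=1$ and $\mathcal P/\mathcal M\le2$, the case $k=2$ shows that they are the functions $Ae^{ix}+Be^{2ix}$.

\subsection{Orbital stability}
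Call a solution \emph{admissible} if it conserves $\mathcal P$ and $\mathcal M$ (and $a_1$ if $\sigma=1$) and satisfies $\mathcal E_\sigma(u(t))\le\mathcal E_\sigma(u(0))$. Strong solutions are admissible. So are the global weak solutions constructed in \cite{CDG}, since they are limits in $C_{\rm loc}([0,\infty),L^2)$ of Galerkin approximations which conserve all these quantities.

\begin{theorem}\label{thmstab}
Let $k>\sigma$ be an integer and $A,B\in\mathbb C$, with $A=0$ if $\sigma=0$. For every $\epsilon>0$ there is $\epsilon'>0$ such that every admissible solution with $\|u(0)-Ae^{ix}-Be^{ikx}\|_X<\epsilon'$ satisfies
$$
\sup_t\,\inf_{\theta\in\mathbb R}\|u(t)-Ae^{ix}-e^{i\theta}Be^{ikx}\|_X\le\epsilon .
$$
\end{theorem}

For $A\ne0$, these are the two-mode waves of Rossby--Haurwitz type of \cite{CDG,Ca}.

\begin{proof}
We use the compactness argument of \cite{CL}. If $\sigma=1$, subtracting $a_1e^{ix}$ preserves admissibility, so we can assume $A=a_1=0$. Let $u^j$ be admissible with $u^j(0)\to u_*=Be^{ikx}$ in $X$, and let $t_j$ be arbitrary times. A subsequence of $u^j(t_j)$ converges to some $w$, weakly in $X$ and strongly in $L^2$. Then $w$ has the mass and momentum of $u_*$, its first coefficient vanishes if $\sigma=1$, and $\mathcal E_\sigma(w)\le\mathcal E_\sigma(u_*)$. Hence $\mathcal L_k(w)\le0$, and $w=e^{i\theta}u_*$ by Proposition \ref{propsharp}. It follows that $\mathcal E_\sigma(u^j(t_j))\to\mathcal E_\sigma(w)$, so the convergence is strong in $X$ by uniform convexity.
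\end{proof}

\section{Traveling waves}\label{sectravel}

By \eqref{reduction}, the function $v$ associated to a solution $\Phi$ of \eqref{profile} satisfies
\begin{equation}\label{tw}
T_p(v)=\lambda_pv_p\quad(p\ge1),\qquad\lambda_p=c-\frac\Omega{p+\sigma}.
\end{equation}
Conversely, $e^{i\sigma x}v$ solves \eqref{profile} if $v$ solves \eqref{tw}. It will be useful to allow any real $\sigma\in[0,1]$ in \eqref{tw}.

\subsection{The Bernoulli law}
Define the real function
$$
G=\sum_{k,m}\frac{\min(k,m)}{\max(k,m)+\sigma}\,v_k\overline{v_m}\,e^{i(k-m)x}.
$$
If $v\in H^{\frac12}$, this series converges absolutely, since by Hardy's inequality
$$
\sum_{m\le k}\frac mk|v_k||v_m|\le\sum_k\sqrt k|v_k|\;\frac1k\sum_{m\le k}\sqrt m|v_m|\lesssim\|v\|_{H^{1/2}}^2 .
$$

\begin{theorem}\label{thmbern}
Let $v\in X$ solve \eqref{tw}. Then $v\in H^{\frac12}\cap C^{\frac12}$, the speed $b=b[v]$ is bounded, and
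\begin{equation}\label{bernoulli}
(b-c)^2+4\Omega G=c^2\qquad\text{almost everywhere.}
\end{equation}
\end{theorem}

\begin{proof}
\underline{Step 1: $b$ is square integrable.} Let $\lambda=\sup|\lambda_p|$. By \eqref{energy} and the convexity of $Q$,
$$
\int_0^\epsilon\langle b[v^\eta]^2\rangle\dd\eta=Q(v)-Q(v^\epsilon)\le4\re\langle T(v),v-v^\epsilon\rangle\le4\lambda\sum_p(1-e^{-2p\epsilon})|v_p|^2=4\lambda\int_0^\epsilon\langle b[v^\eta]\rangle\dd\eta .
$$
The Cauchy--Schwarz inequality gives $\frac1\epsilon\int_0^\epsilon\langle b[v^\eta]^2\rangle\dd\eta\le16\lambda^2$ for all $\epsilon>0$. Thus $b[v^\eta]$ is bounded in $L^2$ along a sequence $\eta\to0$. Its mean is then bounded, so $v\in H^{\frac12}$. Hence $b[v^\eta]\to b$ in $L^1$, and $b\in L^2$.

\step{Step 2: passing to the limit in Lemma \ref{lemsquare}.} By Lemma \ref{lemabel} and dominated convergence, $b[v^\eta]\to b$ in $L^2$. Fix $n\ge0$ and let $\phi=e^{inx}Dv^\eta$. From \eqref{weak}, the Cauchy--Schwarz inequality and Lemma \ref{lemabel},
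\begin{align*}
|\langle T(v)-T(v^\eta),\phi\rangle|&\lesssim\fint\!\!\fint\big(|\delta v|^2+|\delta v^\eta|^2\big)\,|\delta(v-v^\eta)|\,|\delta\phi|\,\cK\dd x\dd y\\
&\lesssim\big\langle b\,\eta^{-1}|v-v^\eta|^2\big\rangle^{\frac12}\big\langle b\,\eta|Dv^\eta|^2\big\rangle^{\frac12}.
\end{align*}
Both integrands are at most $b^2$, and the first tends to zero almost everywhere. Therefore
$$
\widehat{b^2}(n)=\lim_{\eta\to0}4\langle T(v),e^{inx}Dv^\eta\rangle=4\sum_m m\lambda_{m+n}v_{m+n}\overline{v_m}=2c\,\widehat b(n)-4\Omega\,\widehat G(n).
$$
Since $b$ and $G$ are real, this is \eqref{bernoulli}.

\step{Step 3: H\"older continuity.} As $G$ is bounded, so is $b$. Lemma \ref{lemabel} then gives $\|Dv^\eta\|_{L^\infty}\lesssim\eta^{-1/2}$, which is the Hardy--Littlewood characterization of $C^{\frac12}$.
\end{proof}

In particular, the integral for $T(v)$ in Lemma \ref{lemkernel} converges absolutely to a continuous function, and the profile equation holds at every point.

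\subsection{Smoothness where $b\neq c$}

\begin{proposition}\label{propsmooth}
If $v\in C^\alpha$, $\frac23<\alpha<1$, solves \eqref{tw}, then $b$ is continuous and $v$ is $C^\infty$ on the open set $U=\{b\ne c\}$.
\end{proposition}

\begin{proof}
Write $y=x+h$ in the integrals defining $b$ and $F$; their kernels are $O(h^{-2})$ and $O(|h|^{-3})$. Translating $x$ by $\epsilon$ changes $\delta v$ by $O(\min(|h|,|\epsilon|)^\alpha)$. Hence $v\mapsto(b,F)$ is continuous from $C^\alpha$ to $C^{2\alpha-1}\times C^0$.

Since $3\alpha-1>1$, the derivative $\partial_xv$ acts continuously on $C^{2\alpha-1}$ (Young's integral). Decreasing $\alpha$ slightly, we can thus pass to the limit in \eqref{transport} written for $v^\eta$. This yields
\begin{equation}\label{ode}
(b-c)\,\partial_xv=F-i\Omega(v-\sigma w),\qquad w=(D+\sigma)^{-1}v,
\end{equation}
for test functions in $C^{2\alpha-1}$. Testing with $\phi/(b-c)$, $\phi\in C_c^\infty(U)$, we find $v\in C^1(U)$.

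We now argue by induction, locally in $U$. The function $w$ is one derivative smoother than $v$, because $\partial_xw=i(v-\sigma w)$. After a smooth cutoff, the parts of $b$ and $F$ with $h$ away from $0$ are polynomials in $v(x),\overline{v(x)}$ with smooth coefficients, so only small $h$ matters.

Suppose $v\in C^n$, $n\ge1$. For $j<n$, the factor $\delta(\partial_x^jv)$ is $O(|h|)$, and it changes by $O(\min(|h|,|\epsilon|))$ under translation. Hence $b,F\in C^{n-1,\frac12}$, and $v\in C^{n,\frac12}$ by \eqref{ode}. Differentiating the integrands $n$ times now gives terms which are $O(|h|^{-1/2})$. Hence $b,F\in C^n$, and $v\in C^{n+1}$.
\end{proof}

\section{The highest wave}\label{sechighest}

\begin{theorem}\label{thmmain}
Let $\sigma\in\{0,1\}$, let $k>\sigma$ be an integer, and let $\kappa=k-\sigma$. There is a set $\mathcal B$ of solutions $(\Phi,\Omega)$ of \eqref{profile}, with $c=\kappa$ and $\Omega>0$, which is compact and connected in $C^\alpha\times\mathbb R$ for every $\alpha<1$ and has the following properties.
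\begin{itemize}
\item[(i)] One of its profiles is a nonzero multiple of $e^{ikx}$. All others have $a_n>0$ for $n\in\{k,k+\kappa,k+2\kappa,\dots\}$, and $a_n=0$ otherwise.
\item[(ii)] Each profile is either $C^\infty$ or a \emph{highest wave}. A highest wave is $C^\infty$ outside its $\kappa$ crests $\frac{2\pi}\kappa\mathbb Z$, and as $x\to0$
$$
\Phi(0)-\re\Phi(x)\sim\frac{\sqrt{2\Omega}}4\,|x|,\qquad\im\Phi(x)\sim\frac{\sqrt{2\Omega}}{2\pi}\,x\log\frac1{|x|}.
$$
\item[(iii)] At least one profile is a highest wave.
\end{itemize}
\end{theorem}

The displacement $\re(e^{i\theta}\Phi)$ thus has a vertical tangent at a crest, except twice per fast period, when it has a corner. The proof also shows that a highest wave is not in $H^{\frac32}$.

Until Subsection \ref{secend}, we study \eqref{tw} with $c=1$ and $\sigma\in[0,1]$, for $v$ with non-negative coefficients. For $n\ge1$, let
$$
\beta_n=\widehat b(n)=2\sum_mm\,v_mv_{m+n},\qquad g_n=\widehat G(n)=\sum_m\frac{m\,v_mv_{m+n}}{m+n+\sigma}\le\frac{\beta_n}{2n},
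$$
and for $K\ge1$, let
$$
H(K)=\frac1K\sum_{n\ge1}\beta_n\min(n,K)^2,\qquad\Gamma(K)=\sum_{n\ge1}g_n\min(n,K)^2 .
$$
Both $b$ and $G$ are maximal at $x=0$.

\subsection{The truncated problem}
For $N\ge2$, let $\mathcal S_N$ be the set of pairs $(v,\Omega)$, with $v=\sum_{p\le N}v_pe^{ipx}$, such that
$$
v_p>0\ \text{ and }\ T_p(v)=\lambda_pv_p\quad\text{for }1\le p\le N,\qquad b(0)\le1 .
$$

\begin{lemma}\label{lembounds}
On $\mathcal S_N$, with constants independent of $N$,
\begin{itemize}
\item[(i)] $\frac12\le\Omega\le2$ and $\frac13\le\lambda_2\le b(0)$;
\item[(ii)] $K\sum_{n\ge K}\beta_n\le H(K)\lesssim\sqrt{\Gamma(K)}\lesssim\log(2K)$;
\item[(iii)] $\sum_{p>K}p\,v_p^2\lesssim K^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $T_1(v)>0$, we have $\lambda_1>0$. Thus $\Omega<1+\sigma$, and $\lambda_2\ge\frac13$. Bounding $\min(k,\ell,m,p)$ by $\min(\ell,m)$ gives
$$
\sum\lambda_pv_p^2=Q(v)\le\tfrac12\langle b|v|^2\rangle\le\tfrac12\sum v_p^2 .
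$$
So $\lambda_p\le\frac12$ for some $p$, and $\Omega\ge\frac12$. In particular, $\lambda_p$ is strictly increasing. Finally, if $p\ge2$ and $k+\ell=m+p$, then $k\ge2$ or $\ell\ge2$. The same bound therefore gives
$$
\lambda_2\sum_{p\ge2}v_p^2\le\sum_{p\ge2}T_p(v)v_p\le\langle b|V_2|^2\rangle\le b(0)\sum_{p\ge2}v_p^2 .
$$

(ii) We have $T_p(v)\ge\lambda_pv_p$ for all $p\ge1$. By Lemma \ref{lemsquare}, the function $b^2-2b+4\Omega G$ has non-negative Fourier coefficients, so it is maximal at $0$. Since $b(x)\le b(0)\le1$,
\begin{equation}\label{modulus}
(b(0)-b(x))^2\le(1-b(x))^2-(1-b(0))^2\le4\Omega\,(G(0)-G(x)).
\end{equation}
For $0\le x\le1/K$, the right-hand side is $O(\Gamma(K)/K^2)$. The average of $b(0)-b(x)$ over this interval is
$$
2\sum_{n\ge1}\beta_n\Big(1-\frac{\sin(n/K)}{n/K}\Big)\gtrsim\frac{H(K)}K .
$$
Hence $H\lesssim\sqrt\Gamma$. Moreover,
$$
\Gamma(2K)-\Gamma(K)\le3K^2\sum_{n>K}g_n\le\tfrac32H(K)\lesssim\sqrt{\Gamma(K)} .
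$$
Thus $\sqrt{\Gamma(2K)}\le\sqrt{\Gamma(K)}+C$. Since $\Gamma$ is nondecreasing and $\Gamma(1)\le1$, (ii) follows.

(iii) For an integer $L\ge1$, split $v=v^{\rm lo}+v^{\rm hi}$ into modes $\le L$ and $>L$. Write $b=b^{\rm lo}+b^{\rm hi}+b^\times$, where $b^{\rm lo}=b[v^{\rm lo}]$ and $b^{\rm hi}=b[v^{\rm hi}]\ge0$. Set $e_L=\langle b^{\rm hi}\rangle=\langle b-b^{\rm lo}\rangle\le1$. Using $\lambda_p\ge1-2/L$ for $p>L$, the inequalities $T_p(v)\ge T_p(v^{\rm lo})$, and Lemma \ref{lemsquare},
\begin{align*}
\Big(2-\frac4L\Big)e_L&\le4\langle T(v),Dv^{\rm hi}\rangle\le\langle b^2-(b^{\rm lo})^2\rangle\\
&=2\langle b\,(b^{\rm hi}+b^\times)\rangle-\langle(b-b^{\rm lo})^2\rangle\le2e_L+2\langle b\,b^\times\rangle-e_L^2 .
\end{align*}
Thus $e_L^2\le4/L+2\langle b\,b^\times\rangle$. Now
$$
\sum_{L\ge1}\langle b\,b^\times\rangle=4\sum_{L\ge1}\sum_{n\ge1}\beta_n\sum_{m\le L<m+n}m\,v_mv_{m+n}=2\sum_{n\ge1}n\beta_n^2\lesssim1,
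$$
by (ii). Since $e_L$ is nonincreasing, summing over $K\le L<2K$ gives $Ke_{2K}^2\lesssim1$.
\end{proof}

Since $2\sum pv_p^2=\langle b\rangle\le1$, the sets $\mathcal S_N$ all lie in one compact subset of $H^{\frac12}\times\mathbb R$. By (ii), along any convergent sequence in their union, $b$ converges uniformly.

\subsection{Persistence of positivity}
Let
$$
z_*=\Big(\frac{e^{ix}}{\sqrt{3+\sigma}},\ \frac{(1+\sigma)(2+\sigma)}{3+\sigma}\Big).
$$
This is the only solution $(v_1e^{ix},\Omega)$ with $v_1>0$ and $\lambda_2=2\lambda_1$. It has $b(0)=\frac2{3+\sigma}<1$.

\begin{lemma}\label{lempos}
Suppose that $(v^j,\Omega^j)\in\mathcal S_{N_j}$ converges to $(v,\Omega)$ in $H^{\frac12}\times\mathbb R$, and that $N_j\to N\le\infty$. Then either $v_p>0$ for all $p\le N$, or $(v,\Omega)=z_*$.
\end{lemma}

\begin{proof}
The limit satisfies $T_p(v)=\lambda_pv_p$ for $p\le N$, as well as Lemma \ref{lembounds}(i). In particular $v\ne0$. Let $\Sigma=\{p:v_p>0\}$, and let $\Sigma'$ be its complement among the indices $p\le N$. If $k,\ell,m\in\Sigma$ and $1\le p=k+\ell-m\le N$, then $T_p(v)>0$, so $p\in\Sigma$. Hence $\Sigma'$ is empty as soon as $\Sigma$ contains two consecutive integers. Assume that it does not.

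\step{Step 1: a bound on the missing modes.} Consider the symmetric non-negative matrix
$$
J_{pk}(v)=2\sum_{\substack{\ell,m\in\Sigma\\k+\ell=m+p}}\min(k,\ell,m,p)\,v_\ell v_m,\qquad p,k\in\Sigma' .
$$
Discarding terms in $T_p(v^j)$ gives $\sum_{k\in\Sigma'}J_{pk}(v^j)v^j_k\le\lambda^j_pv^j_p$ for $p\in\Sigma'$, $p\le N_j$. Let $f\ge0$ be finitely supported in $\Sigma'$. For large $j$, Schur's test gives
$$
\sum_{p,k}J_{pk}(v^j)f_pf_k\le\sum_{p,k}J_{pk}(v^j)f_p^2\,\frac{v^j_k}{v^j_p}\le\sum_p\lambda^j_pf_p^2 .
$$
By Fatou's lemma and monotone convergence,
\begin{equation}\label{schur}
\sum_{p,k}J_{pk}(v)f_pf_k\le\sum_p\lambda_pf_p^2\qquad\text{for all }0\le f\in\ell^2(\Sigma').
\end{equation}

\step{Step 2: the shifted sequence.} The sequence $f_p=v_{p+1}$ is supported in $\Sigma'$. If $k+\ell=m+p+1$, then
$$
\min(k-1,\ell,m,p)+\min(k,\ell-1,m,p)\ge\min(k,\ell,m,p+1).
$$
Indeed, if the right-hand side is $r\ge2$, both terms on the left are at least $r-1$. If it is $1$, one of them is at least $1$, because $k+\ell\ge3$. Symmetrizing in $k$ and $\ell$, we deduce that
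$$
\sum_kJ_{pk}(v)f_k\ge T_{p+1}(v)=\lambda_{p+1}f_p\qquad\text{whenever }f_p>0 .
$$
Since $\lambda_{p+1}>\lambda_p$, this contradicts \eqref{schur} unless $f=0$.

Thus $v=v_1e^{ix}$, $\lambda_1=v_1^2$ and $J=2v_1^2\operatorname{Id}$. By \eqref{schur} and Lemma \ref{lembounds}(i), $2v_1^2\le\lambda_2\le b(0)=2v_1^2$. Hence $(v,\Omega)=z_*$.
\end{proof}

\subsection{Global continuation}
We use Rabinowitz's theorem \cite{Ra} in finite dimension. Consider $w=\mu Lw+\mathcal N(\mu,w)$, with $L$ linear, $\mathcal N$ continuous, and $\mathcal N=o(|w|)$ locally uniformly in $\mu$. Let $\mathcal Z$ be the closure of the set of solutions with $w\ne0$. If $1/\mu_0$ is an algebraically simple eigenvalue of $L$, then $(\mu_0,0)\in\mathcal Z$, and its component in $\mathcal Z$ is unbounded or contains a point $(\mu_1,0)$ with $\mu_1\ne\mu_0$.

\begin{lemma}\label{lemcont}
The set $\mathcal S_N\cup\{z_*\}$ has a compact connected subset $\mathcal B_N$ which contains $z_*$ and a point with $b(0)=1$.
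\end{lemma}

\begin{proof}
By Lemma \ref{lempos}, $\mathcal S_N\cup\{z_*\}$ is compact. Set $w_p=v_p/v_1$ and $\mu=v_1^2/\Omega$. Eliminating the speed by means of the equation for $p=1$, we get
\begin{equation}\label{bif}
w_p=\frac\mu{d_p}\big(T_p(w)-T_1(w)w_p\big)\quad(2\le p\le N),\qquad w_1=1,\quad d_p=\frac1{1+\sigma}-\frac1{p+\sigma}.
\end{equation}
Conversely, a positive solution of \eqref{bif} with $\mu>0$ has speed $c=T_1(w)+\frac1{\mu(1+\sigma)}$. It rescales to a point of $\mathcal S_N$ if and only if $b[w](0)\le c$.

In the unknown $(w_2,\dots,w_N)$, the linear part of \eqref{bif} is $L=\operatorname{diag}(1/d_p)$, whose eigenvalues are simple. The point $z_*$ corresponds to $(d_2,0)$. We can therefore view $\mathcal S_N\cup\{z_*\}$ as a compact subset of $\mathcal Z$. The system is invariant under $\iota:w_p\mapsto(-1)^{p-1}w_p$.

\step{Step 1: near the bifurcation point.} By the implicit function theorem, the equations with $p\ge3$ determine $w_3,\dots,w_N$ uniquely from $\mu$ and $t=w_2$. We look for them in the form $w_p=t^{p-1}\omega_p$, with $\omega_1=\omega_2=1$. After division by $t^{p-1}$, the equations are polynomial in $t$, and at $t=0$ they read
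$$
\Big(\frac{d_p}\mu-1\Big)\omega_p=\sum_{\substack{k+\ell=p+1\\k,\ell\ge2}}\omega_k\omega_\ell\qquad(3\le p\le N).
$$
This system is triangular, and $d_p>\mu$ for $\mu$ near $d_2$. Its solution is positive and nondegenerate, so it persists for small $t$. Hence every point of $\mathcal Z\setminus\{z_*\}$ near $z_*$ lies in $\mathcal S_N\cup\iota\mathcal S_N$.

\step{Step 2: the alternative.} Suppose that the component of $z_*$ in $\mathcal S_N\cup\{z_*\}$ misses the closed set $\{b(0)=1\}$. Then so does some compact, relatively open subset $U\ni z_*$. The compact set $U\cup\iota U$ is open in $\mathcal Z$: at $z_*$ by Step 1, and elsewhere because the inequalities defining $\mathcal S_N$ are strict there. It therefore contains the component of $z_*$ in $\mathcal Z$. But it is bounded and contains no other trivial solution, contradicting Rabinowitz's theorem.
\end{proof}

A subsequence of $(\mathcal B_N)$ converges, for the Hausdorff distance in $H^{\frac12}\times\mathbb R$, to a compact connected set $\mathcal B_\infty$. It consists of solutions of \eqref{tw} satisfying $b(0)\le1$ and the bounds of Lemma \ref{lembounds}. It contains $z_*$ and a point with $b(0)=1$. By Lemma \ref{lempos}, all its points other than $z_*$ have $v_p>0$ for every $p$.

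By compactness, $v_1$ is bounded below on $\mathcal B_\infty$. Since $\beta_n\ge2v_1v_{n+1}$, Lemma \ref{lembounds}(ii) gives $\sum_{p>K}v_p\lesssim\log(2K)/K$. So $\mathcal B_\infty$ is compact and connected in $C^\alpha\times\mathbb R$ for all $\alpha<1$.

By Proposition \ref{propsmooth}, $v$ is smooth if $b(0)<1$. If $b(0)=1$, then $b(x)<1$ for $x\ne0$ because $\beta_1>0$, so $v$ is smooth on $\mathbb T\setminus\{0\}$.

\subsection{The crest}
We use Pitman's theorem (\cite{Pi}; see \cite[Theorem 8.1.10]{BGT}). If $c_n\ge0$ is summable and $\rho$ is slowly varying at infinity, then
\begin{equation}\label{pitman}
\sum_{n\ge K}c_n\sim\frac{\rho(K)}K\ \ (K\to\infty)\quad\Longleftrightarrow\quad\sum_nc_n(1-\cos nx)\sim\frac\pi2|x|\,\rho\Big(\frac1{|x|}\Big)\ \ (x\to0).
\end{equation}

\begin{proposition}\label{propcrest}
Let $(v,\Omega)\in\mathcal B_\infty$ with $b(0)=1$, and let $\gamma=\frac{\sqrt{2\Omega}}{2\pi}$. Then $\sum_{p\ge K}v_p\sim\gamma/K$ as $K\to\infty$, and as $x\to0$
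$$
v(0)-\re v(x)\sim\frac\pi2\gamma|x|,\qquad\im v(x)\sim\gamma\,x\log\frac1{|x|}.
$$
\end{proposition}

\begin{proof}
Constants may now depend on $v$. Let $\tau(K)=\sum_{p\ge K}v_p$ and $S(K)=\sum_{p\le K}p\,v_p\ge v_1$. Then
\begin{equation}\label{tail}
\sum_{n\ge K}\beta_n=2\sum_mm\,v_m\,\tau(m+K).
\end{equation}

\step{Step 1: size of $\Gamma$.} We have
$$
\Gamma(K)=\sum_{m<k}\frac m{k+\sigma}\min(k-m,K)^2\,v_kv_m .
$$
The terms with $k\le K$ contribute at most $\frac12S(K)^2$, and the others at most $\frac12H(K)$. Since $H\lesssim\sqrt\Gamma$, it follows that $H\lesssim\sqrt\Gamma\lesssim S$. By \eqref{tail}, $2S(K)\tau(2K)\le H(K)/K$. Therefore
$$
\tau(K)\lesssim\frac1K,\qquad S(2K)-S(K)\lesssim1 .
$$
For $m\le k$ we have $km-\frac{m(k-m)^2}{k+\sigma}\le3m^2$, so
$$
\tfrac12S(K)^2-\Gamma(K)\le3\sum_{m\le K}m^2v_m\tau(m)\lesssim S(K).
$$
Altogether, $\Gamma=\frac12S^2+O(S)$.

\step{Step 2: behavior of $b$.} Since $b$ is continuous and $b(0)=1$, the Bernoulli law gives
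$$
(b(0)-b(x))^2=4\Omega\,(G(0)-G(x))=8\Omega\sum_ng_n(1-\cos nx).
$$
As $g_1>0$, the even function $b$ is not differentiable at $0$. Since $\sum n\beta_n\le2S(\infty)^2$, this forces $S(K)\to\infty$. By Step 1, $S$ is then slowly varying. With $K=1/|x|$,
$$
\Big|\frac{2(1-\cos nx)}{x^2}-\min(n,K)^2\Big|\lesssim\frac nK\min(n,K)^2 .
$$
Using $ng_n\le\beta_n$, we get $G(0)-G(x)=x^2\big(\Gamma(K)+O(H(K))\big)$. Hence
$$
2\sum_n\beta_n(1-\cos nx)=b(0)-b(x)\sim\sqrt{2\Omega}\,|x|\,S(1/|x|).
$$
By \eqref{pitman}, $\sum_{n\ge K}\beta_n\sim2\gamma S(K)/K$.

\step{Step 3: behavior of $v$.} The terms with $m>K$ in \eqref{tail} contribute $O(1/K)$. Thus, for every $\epsilon>0$,
$$
2S(\epsilon K)\,\tau((1+\epsilon)K)\le\sum_{n\ge K}\beta_n\le2S(K)\tau(K)+O(1/K).
$$
Dividing by $S(K)/K$, and letting $K\to\infty$ and then $\epsilon\to0$, we get $K\tau(K)\to\gamma$. The statement on $\re v$ follows from \eqref{pitman}. Summation by parts gives $S(K)\sim\gamma\log K$. Finally, with $K=1/|x|$,
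$$
|\im v(x)-xS(K)|\le\sum_{p\le K}v_p|px|^3+\tau(K)\lesssim|x| .\qedhere
$$
\end{proof}

The proposition and the Cauchy--Schwarz inequality give $\sum_{K\le p<2K}v_p^2\gtrsim K^{-3}$, so $v\notin H^{\frac32}$.

\subsection{Proof of Theorem \ref{thmmain}}\label{secend}
Apply the construction above with $\sigma/\kappa$ in place of $\sigma$. For $(v,\Omega')\in\mathcal B_\infty$, the function $T(v(\kappa\,\cdot))$ has spectrum in $\kappa\mathbb N$, and its coefficient at frequency $\kappa p$ is
$$
\kappa\,T_p(v)=\Big(\kappa-\frac{\kappa^2\Omega'}{\kappa p+\sigma}\Big)v_p .
$$
Hence $\Phi(x)=e^{i\sigma x}v(\kappa x)$ solves \eqref{profile} with $c=\kappa$ and $\Omega=\kappa^2\Omega'$. Let $\mathcal B$ be the set of these pairs $(\Phi,\Omega)$. Near $x=0$, the factor $e^{i\sigma x}$ changes the real part by $o(|x|)$ and the imaginary part by $O(|x|)$. The theorem follows from the properties of $\mathcal B_\infty$ and Proposition \ref{propcrest}. \qed

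\appendix

\section{Computations}

\begin{lemma}\label{lemkernel}
If $v$ is smooth with positive spectrum, then
$$
T(v)(x)=\frac12\fint|\delta v|^2\,\delta v\;\cK\dd y,\qquad\fint(\delta v)^2\cK\dd y=0,
$$
and the formulas \eqref{weak}, \eqref{defb} and \eqref{transport} hold.
\end{lemma}

\begin{proof}
As in \cite[Appendix B]{CDG}, expand $v$ in Fourier series and use
$$
\operatorname{p.v.}\fint\frac{1-e^{inh}}{1-\cos h}\dd h=|n| .
$$
The symbol of $\fint|\delta v|^2\cK\dd y$ is $k+m-|k-m|=2\min(k,m)$, which gives \eqref{defb}. The symbol of $\fint(\delta v)^2\cK\dd y$ is $k+\ell-(k+\ell)=0$. With $p=k+\ell-m$, the symbol of the cubic integral is
$$
\tfrac12\big(m+|p|-|k-m|-|\ell-m|\big).
$$
It equals $\min(k,\ell,m,p)$ if $p\ge1$ and vanishes if $p\le0$, so no projection is needed. Symmetrizing in $x$ and $y$ gives \eqref{weak}. Differentiating in $x$ gives \eqref{transport}, since the coefficient of $\partial_x\overline v$ is $\frac12\fint(\delta v)^2\cK\dd y=0$.
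\end{proof}

The first inequality of the next lemma goes back to \cite{RS}.

\begin{lemma}\label{lemabel}
Let $v\in H^{\frac12}$ have positive spectrum, and let $b=b[v]$. For almost every $x$ and all $\eta>0$,
$$
b[v^\eta]\le4b,\qquad\eta^{-1}|v-v^\eta|^2\le b,\qquad\eta|Dv^\eta|^2\le b .
$$
Moreover, $b[v^\eta]\to b$ and $\eta^{-1}|v-v^\eta|^2\to0$ almost everywhere as $\eta\to0$.
\end{lemma}

\begin{proof}
For almost every $x$, the sequence $(V_j(x))$ is in $\ell^2$ and $v_pe^{ipx}=V_p-V_{p+1}$. With $r=e^{-\eta}$, summation by parts gives
\begin{gather*}
V_j^\eta=r^jV_j-(1-r)\sum_{p>j}r^{p-1}V_p,\qquad v-v^\eta=(1-r)\sum_pr^{p-1}V_p,\\
Dv^\eta=\sum_p\big(pr^p-(p-1)r^{p-1}\big)V_p .
\end{gather*}
In the first formula, the sum defines an operator on $\ell^2$ of Hilbert--Schmidt norm $\frac r{1+r}\le1$. In the second, the squares of the coefficients add up to $\frac{1-r}{1+r}\le\frac\eta2$. In the third, they add up to at most $\int_0^\infty|\partial_t(te^{-\eta t})|^2\dd t=\frac1{4\eta}$. This proves the three inequalities. The two limits are clear for finitely supported sequences $(V_j)$, and extend to $\ell^2$ by these uniform bounds.
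\end{proof}

\begin{thebibliography}{99}

\bibitem{AFT} C.~J. Amick, L.~E. Fraenkel and J.~F. Toland, \emph{On the Stokes conjecture for the wave of extreme form}, Acta Math. 148 (1982), 193--214.

\bibitem{BH} J.~Biello and J.~K. Hunter, \emph{Nonlinear Hamiltonian waves with constant frequency and surface waves on vorticity discontinuities}, Comm. Pure Appl. Math. 63 (2010), 303--336.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{Ca} Y.~Cacchi\`o, \emph{Local bifurcations from single-mode traveling waves in the filamentation equation}, arXiv:2609.23145.

\bibitem{CL} T.~Cazenave and P.-L. Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{CS} D.~Chae and R.~Shvydkoy, \emph{On formation of a locally self-similar collapse in the incompressible Euler equations}, Arch. Ration. Mech. Anal. 209 (2013), 999--1017.

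\bibitem{CDG} A.~Constantin, D.~Dritschel and P.~Germain, \emph{On the onset of filamentation on two-dimensional vorticity interfaces}, arXiv:2410.07807.

\bibitem{DGS} J.~Dahne and J.~G\'omez-Serrano, \emph{Highest cusped waves for the Burgers--Hilbert equation}, arXiv:2205.00802.

\bibitem{Dr} D.~G. Dritschel, \emph{The repeated filamentation of two-dimensional vorticity interfaces}, J. Fluid Mech. 194 (1988), 511--547.

\bibitem{DCG} D.~Dritschel, A.~Constantin and P.~Germain, \emph{The onset of filamentation on vorticity interfaces in two-dimensional Euler flows}, arXiv:2410.09610.

\bibitem{EMV} M.~Ehrnstr\"om, O.~I.~H. M{\ae}hlen and K.~Varholm, \emph{On the precise cusped behaviour of extreme solutions to Whitham-type equations}, arXiv:2302.08856.

\bibitem{EW} M.~Ehrnstr\"om and E.~Wahl\'en, \emph{On Whitham's conjecture of a highest cusped wave for a nonlocal dispersive equation}, arXiv:1602.05384.

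\bibitem{HTZ} D.~Huang, J.~Tong and X.~Zheng, \emph{Uniformly rotating vortex patches with 90-degree corners}, arXiv:2608.13134.

\bibitem{HMSZ} J.~K. Hunter, R.~C. Moreno-Vasquez, J.~Shu and Q.~Zhang, \emph{On the approximation of vorticity fronts by the Burgers--Hilbert equation}, arXiv:2006.08163.

\bibitem{Pi} E.~J.~G. Pitman, \emph{On the behaviour of the characteristic function of a probability distribution in the neighbourhood of the origin}, J. Austral. Math. Soc. 8 (1968), 423--443.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Ra} P.~H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{RS} S.~Richter and C.~Sundberg, \emph{A formula for the local Dirichlet integral}, Michigan Math. J. 38 (1991), 355--379.

\end{thebibliography}

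\end{document}
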